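\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\uf}{\mathfrak u}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The total spine in every dimension]{The Total Spine of the Milnor Fibration in Every Dimension and for Every Analytic Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S55, 37B35, 03C64}
\keywords{Milnor fibration, spine, gradient flow, stable set, cell decomposition}

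\begin{abstract}
Let $f$ be a holomorphic germ in any number of variables, and fix any real analytic metric. We prove that the trajectories of $-\nabla\log|f|$ which converge to the origin fill out finitely many pairwise disjoint, smoothly immersed cells. For a K\"ahler metric, these cut every Milnor fiber in isotropic cells. A finite partition was previously known for plane curves and generic constant metrics. The result follows from a cell decomposition of the stable sets of real analytic gradient flows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f:(\C^n,0)\to(\C,0)$ be a nonconstant holomorphic germ, with Milnor fibers $F_t$, $0<|t|<\eta$. A question of Thom asks for a polyhedron of real dimension $n-1$ in $F_t$ which is crushed to the origin as $F_t$ degenerates to $F_0$. For isolated singularities, L\^e and Menegon built one by induction on hyperplane sections \cite{LM}. A'Campo proposed a candidate which depends only on a metric (see \cite[\S1.1]{PS}). Set
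\[
\xi=-\nabla\log|f|.
\]
The \emph{total spine} $S$ consists of the origin and of the points of $\{0<|f|<\eta\}$ whose trajectory under $\xi$ converges to the origin. The candidate is $S_t=S\cap F_t$.

Portilla Cuadrado and Sigur{\dh}sson \cite[Theorem A]{PS} proved that, for $n=2$ and a generic constant Hermitian metric, $S\setminus\{0\}$ is a finite disjoint union of punctured disks, solid tori and solid Klein bottles. Their proof, like the sequel \cite{PS2}, relies on the resolution graph of a plane curve, and they leave higher dimensions open. We prove finiteness with no restriction on the dimension and no genericity.

By a \emph{cell} we mean the image of an injective $C^\infty$ immersion of some $\R^m$, $m\geq0$, with the manifold structure coming from $\R^m$.

\begin{thmA}\label{A}
Let $n\geq1$, let $g$ be any real analytic Riemannian metric near $0\in\C^n$, and let $\eta$ be small. Then $S\setminus\{0\}$ is a finite disjoint union of cells, each of which is a union of trajectories. If $g$ is Hermitian, the cells can be chosen so that the following hold.
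\begin{enumerate}
\item There is a finite set $\Theta\subset\R/2\pi\mathbb Z$ such that $\arg f$ maps each cell either to a point of $\Theta$, or submersively onto a component of the complement of $\Theta$.
\item Each cell meets each Milnor fiber in a cell or in the empty set.
\item If $g$ is K\"ahler, these intersections are isotropic. In particular, they have dimension at most $n-1$.
\end{enumerate}
\end{thmA}

The singularity need not be isolated or reduced. For $n=2$ and every constant Hermitian metric, for instance, each $S_t$ consists of finitely many points and arcs, whose number is bounded independently of $t$. The finiteness comes from a theorem about real gradients.

\begin{thmA}\label{B}
Let $\phi$ be a real analytic function on an open subset of $\R^N$ with a real analytic metric, and let $Y\subset\phi^{-1}(0)$ be compact and subanalytic. For small $\eta>0$, let $Z$ be the set of points of $\phi^{-1}(\eta)$ whose trajectory under $-\nabla\phi$ converges to a point of $Y$, and let $\rho:Z\to Y$ assign the limit. Then $Z$ is a finite disjoint union of cells, on each of which $\rho$ is a submersion onto an analytic submanifold, with cells as fibers.
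\end{thmA}

For $\phi=|f|^2$, this decomposes the collapsing map onto any compact subanalytic piece of $F_0$. When $Y$ is a point, it decomposes the stable set of an arbitrary critical point. Earlier work on that set bounds its dimension and describes its topological invariants; see \cite{Sz} and the references there. Stratifications of three-dimensional flows, under hypotheses on their reduction of singularities, are the subject of \cite{AS}.

The proof uses the recent theorem of Ding \cite{D}, a strengthening of the gradient conjecture \cite{KMP}, that a single gradient trajectory does not oscillate. Our task is to obtain finiteness across all trajectories. We proceed as follows.
\begin{enumerate}
\item To an ultrafilter on the set of trajectories we attach a differential field with a chain of valuations.
\item Along these valuations we bring the flow to a normal form. This replaces the embedded resolution of \cite{PS}.
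\item The center-stable manifolds of the normal form give a basis of neighborhoods of the ultrafilter.
\item Compactness of the space of ultrafilters yields a finite partition.
\end{enumerate}
Several of these ideas have precedents. Valuations were attached to non-oscillating trajectories in \cite{CMR}. Proposition \ref{dense} is an analogue of a theorem of Grigoriev and Singer on series solutions of algebraic differential equations \cite{GS}. Each step of the normal form resembles the Ramis--Sibuya form used in \cite{LRSV}. The estimates follow Levinson \cite{Le} and Kelley \cite{Ke}, and the use of compactness goes back to Zariski.

\subsection{Future work}
We do not prove that the cells are embedded, and we do not describe their closures. Thus it remains open whether $S_t$ is always a polyhedron. Also, we cut the circle of angles at finitely many points, so for generic planar metrics the explicit list of strata in \cite{PS} carries information which Theorem \ref{A} does not.

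\subsection{Organization of the paper}
Section \ref{s:setting} collects the results that we quote. Section \ref{s:scales} constructs the valuations and the expansions along them. Section \ref{s:linear} diagonalizes the linearized flow, and Section \ref{s:normal} gives the normal form. Its center-stable manifolds are studied in Section \ref{s:stable}. The main theorems are proved in Section \ref{s:spine}, and Section \ref{s:example} contains an example.

\section{General Setting}\label{s:setting}

\subsection{Definable sets}
\emph{Definable} means definable with real parameters in $\R_{\mathrm{an}}^{\R}$. This is the real field with all real power functions and all restricted analytic functions, that is, functions analytic near a cube $[-1,1]^m$ and set to zero outside the cube. A \emph{model} is an elementary extension of $\R_{\mathrm{an}}^{\R}$. An element of a model is \emph{infinite} if it exceeds every real number, and \emph{infinitesimal} if its absolute value is below every positive real number. Besides standard o-minimal geometry \cite{DM}, we use three theorems.

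\begin{thm}[\cite{Mi}, see also \cite{DM}]\label{miller}
The structure $\R_{\mathrm{an}}^{\R}$ is o-minimal, is polynomially bounded, and has analytic cell decomposition. Its theory has quantifier elimination and a universal axiomatization. Consequently, every definable function is given piecewise by terms in the field operations, powers and restricted analytic functions, and a subset of a model which contains $\R$ and is closed under these is a submodel.
\end{thm}

\begin{thm}[\cite{DL}]\label{lift}
Let $V\supset\R$ be a convex subring of a model, with maximal ideal $\mathfrak n$. If $k$ is maximal among the submodels contained in $V$, then $V=k\oplus\mathfrak n$.
\end{thm}

The hypothesis of $T$-convexity in \cite{DL} holds here by polynomial boundedness.

\begin{thm}[{\cite[Theorem 1.2]{D}}]\label{ding}
Let $\gamma$ be a gradient trajectory of a real analytic function for a real analytic metric, converging to a point. Then $\gamma$ eventually lies in, or eventually avoids, any given definable set.
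\end{thm}

\emph{Coordinates} on a finitely generated model $K$ are a tuple $y$ which generates $K$ under definable functions and lies in no definable set with empty interior. Its length is $\dim K$. We call a definable set containing $y$ a \emph{neighborhood} of $y$. Every neighborhood contains an open one. The elements of $K$ are the germs of definable analytic functions on neighborhoods of $y$, and a first order property of $y$ holds throughout some neighborhood. We write $K\langle x\rangle$ for the model generated by $K$ and $x$.

\subsection{Admissible sets}
Let $\phi,Y,Z,\rho$ be as in Theorem \ref{B}, let $g$ be the metric, and put $X=-\nabla\phi$. Fix a compact semialgebraic neighborhood $\mathcal N$ of $Y$ in the domain. On it, $\phi$ and $X$ are definable. By {\L}ojasiewicz's inequality, arcs of trajectories in $\mathcal N\cap\{0<\phi\leq\eta\}$ have length $O(\eta^c)$ for some $c>0$. So for small $\eta$, a nonconstant trajectory converging to a point of $Y$, followed backwards, reaches the level $\eta$ inside $\mathcal N$. We identify $Z$ with the set of these trajectories.

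Let $h$ be a definable function on $\R^N$. By Theorem \ref{ding}, each $\gamma\in Z$ eventually runs in one piece of an analytic cell decomposition adapted to $h$. Hence there is a definable function $Xh$ such that, for every $\gamma$, eventually $\frac d{dt}h(\gamma)=(Xh)(\gamma)$. It follows that $h(\gamma)$ is eventually monotone, and has a limit in $[-\infty,\infty]$.

\begin{definition}
A \emph{limit map} is a map $Z\to\R^m$ of the form $\gamma\mapsto\lim_{t\to\infty}F(\gamma(t))$, with $F$ bounded and definable. A subset of $Z$ is \emph{admissible} if it is the preimage of a definable set under a limit map.
\end{definition}

The admissible sets form a Boolean algebra. The conditions that $\gamma$ eventually lies in a given definable set, that $h(\gamma)$ is bounded at infinity, and that $h(\gamma)\to0$, are all admissible.

\section{The Scales of an Ultrafilter}\label{s:scales}

Until the end of Section \ref{s:stable}, we fix an ultrafilter $\uf$ on the algebra of admissible sets. \emph{Almost every $\gamma$} means every $\gamma$ in some member of $\uf$.

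\subsection{A chain of valuations}
Identify two definable functions on $\R^N$ if they eventually agree along almost every $\gamma$. By Theorem \ref{ding}, the classes form a model $K$, generated by the class $\Psi\in K^N$ of the identity map. A tuple in $K$ lies in a definable set if and only if it eventually does so along almost every $\gamma$. The vector field $X$ acts on $K$ as a derivation obeying the chain rule.

Let $\cO\subset K$ be the convex subring of functions which are eventually bounded along almost every $\gamma$. Its maximal ideal $\m$ consists of those which tend to $0$ along almost every $\gamma$, and $0\neq\phi\in\m$. A chain of convex subrings containing $\cO$ gives, by Theorem \ref{lift}, a chain of distinct submodels, so its length is at most $\dim K\leq N$. Take the maximal chain, and corresponding submodels:
\[
K=\cO_0\supsetneq\dots\supsetneq\cO_s=\cO,\qquad
K=K_0\supset\dots\supset K_s,\qquad \cO_i=K_i\oplus\m_i.
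\]
For $1\leq i\leq s$, choose a positive $x_i\in K_{i-1}\cap\m_i$, and set
\[
w_i(h)=\sup\{c\in\R:|h|\leq x_i^c\}\in[-\infty,\infty].
\]
Since the chain is maximal,
\[
\cO_{i-1}=\{w_i>-\infty\},\quad \m_{i-1}=\{w_i=\infty\},\quad
\cO_i=\{w_i\geq0\},\quad \m_i=\{w_i>0\}.
\]
Thus $w_i$ is a real valuation on $K_{i-1}$ with residue field $K_i$. We change the time by setting
\[
\chi=-Xx_s/x_s>0,\qquad h'=Xh/\chi,\qquad \nu_i=-x_i'/x_i>0.
\]
In particular $\nu_s=1$.

\begin{lemma}\label{scales}
\begin{enumerate}
\item We have $\cO'\subset\m$. Each $\nu_i$ is a unit of $\cO_i$, and $\nu_i/\nu_{i+1}$ is infinite.
\item We have $w_i(h')\geq w_i(h)$. If $w_i(h)$ is finite, then $h'/(\nu_ih)+w_i(h)$ is infinitesimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Quotients of derivatives have limits along each trajectory, so l'H\^opital's rule applies. For $h/\log x_s$ it gives $\cO'\subset\m$. For $h/x_i^c$ and $\log|h|/\log x_i$ it gives, when $c\neq0$,
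\[
|h|\leq x_i^c\ \Rightarrow\ |h'|\leq2|c|\nu_ix_i^c,\qquad
x_i^c\leq|h|\leq x_i^{-c}\ \Rightarrow\ |h'/h|\leq2c\nu_i.
\]
By the second implication, $h'/(\nu_ih)$ is infinitesimal for every unit $h$ of $\cO_i$. This proves the last assertion of (ii). Taking $h=x_{i+1}$ shows that $\nu_i/\nu_{i+1}$ is infinite, so $\nu_i\geq1$. Since $(x_i^c)'\in\m$ for all $c>0$, we have $\nu_i\in\cO_i$. The first implication now gives $w_i(h')\geq w_i(h)$.
\end{proof}

For $h\in K_i$, let $\partial_ih\in K_i$ be the residue of $h'$ modulo $\m_i$. Then $\partial_i$ obeys the chain rule, so in coordinates on $K_i$ it is a definable vector field. We have $\partial_0h=h'$ and $\partial_s=0$. Let $\mu_i\in K_i$ and $\Psi_i\in K_i^N$ be the residues of $\nu_i$ and $\Psi$.

Choose bounded coordinates $y_s=b$ on $K_s$. Extend them successively to coordinates $y_{i-1}=(x_i,v_i,y_i)$ on $K_{i-1}$, where $v_i$ is a tuple, possibly empty. Elements of $K_i$ are always regarded as functions of $y_i$ alone. Since $x_i$ is smaller than every positive element of $K_i$, each neighborhood of $(x_i,y_i)$ contains one of the form
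\begin{equation}\label{nbhd}
\{y_i\in U,\ 0<x_i<\varepsilon(y_i)\},
\end{equation}
with $U$ open and $\varepsilon$ positive and continuous.

\begin{notation}\label{level}
When the level $i$ is fixed, we write $L=K_{i-1}$, $k=K_i$, $\partial=\partial_{i-1}$, and we drop the index from $x_i,v_i,y_i,w_i,\mu_i$. We put $\nu=-\partial x/x$, and let $k[x^\R]$ be the ring of finite sums $\sum c_\alpha x^\alpha$ with $c_\alpha\in k$ and $\alpha\in\R$.
\end{notation}

After replacing each $x_i$ by a small positive power, we may assume that at every level
\begin{equation}\label{two}
w(\partial h-\partial_ih)\geq2\ \ (h\in k),\qquad w(\nu-\mu)\geq2,\qquad w(\Psi_{i-1}-\Psi_i)\geq2.
\end{equation}
Indeed, these valuations are positive, and by the chain rule it suffices to consider finitely many $h$.

\subsection{Expansions}
We now show that the exponents in the expansion of an element of $L$ cannot accumulate.

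\begin{prop}\label{dense}
The ring $k[x^\R]$ is dense in $L$ for the valuation $w$.
\end{prop}

\begin{proof}
Let $F$ be its closure in $L$, and put $V=\{h\in L:w(h)\geq0\}$. By Taylor's formula, $F$ is closed under inverses, powers and restricted analytic functions, so it is a submodel.

Suppose that $h\in L\setminus F$. Then $\sup_{a\in F}w(h-a)$ is finite. It is not attained, since a leading term can always be subtracted. Multiplying $h$ by a power of $x$ and subtracting an element of $F$, we arrange that the supremum is $0$ and that $w(h)>-1$. Thus $h$ has an expansion
\[
h\sim\sum_{j\geq1}c_jx^{\alpha_j},\qquad c_j\in k\setminus\{0\},\qquad -1<\alpha_1<\alpha_2<\dots,\quad\alpha_j\to0,
\]
in the sense that the partial sums approximate $h$ to any negative order. Put $\delta=\partial/\nu$ and $\bar\delta=\partial_i/\mu$. By Lemma \ref{scales} and \eqref{two},
\begin{equation}\label{exp}
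\delta^lh\sim\sum_j\bigl((\bar\delta-\alpha_j)^lc_j\bigr)x^{\alpha_j}.
\end{equation}

\emph{Claim.} There are $p_0,\dots,p_N\in k$, not all zero, with $\sum p_l\delta^lh\in F+V$.

Let $H=(h,\delta h,\dots,\delta^Nh)$. Let $m$ be the least dimension of an $F$-definable set meeting $H+V^{N+1}$, and let $H^*$ be a point of such an intersection. We have $m\leq\dim L\leq N$. Choose a largest minor of the tangent space at $H^*$. After permuting coordinates, $H^*=(u,\psi(u))$, where $u\in L^m$ is generic over $F$, and $\psi$ is an $F$-definable map whose first partial derivatives at $u$ are bounded by $1$.

Every $F$-definable set $W\ni u$ contains a ball about $u$ of radius $x^{-c}$, for some $c>0$. To see this, shrink $W$ so that it is open and $\psi$ is $C^2$ on it, with first partials bounded by $2$. Let $u_1$ be a nearest point outside $W$, if there is one. The limit of the graph of $\psi$ over the segment from $u$ to $u_1$ lies in the frontier of the graph of $\psi|_W$, at distance $O(|u_1-u|)$ from $H^*$. That frontier has dimension less than $m$, so $w(|u_1-u|)<0$.

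It follows that each second partial of $\psi$ at $u$ has positive valuation. Otherwise its absolute value exceeds some positive $R\in F$ with $w(R)\leq0$. It then does so, with constant sign, on a ball of radius $x^{-c}$ on which the first partials are bounded by $2$. This gives $Rx^{-c}\leq4$, which is absurd.

Hence the second partials are bounded by $x^{c_1}$, for some $c_1>0$, on a ball about $u$ of radius $x^{-c}$. Let $P$ be the residue over $k$ of the matrix $D\psi(u)$. By \eqref{exp}, for every $\epsilon>0$ there is $a\in F^m$ with $w(u-a)>-\epsilon$. If $\epsilon$ is smaller than $c$, $c_1/2$ and $w(D\psi(u)-P)$, then Taylor's formula gives
\[
\psi(u)-Pu\equiv\psi(a)-Pa\pmod V.
\]
Since $m\leq N$, the map $\psi$ has at least one component, and the claim follows.

Normalize so that $\max|p_l|=1$. By the claim and \eqref{exp},
\[
\sum_lp_l(\bar\delta-\alpha_j)^lc_j=0\qquad\text{for all large }j.
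\]
By Lemma \ref{scales}, $\bar\delta c/c$ is infinitesimal for all nonzero $c\in k$. By induction on $l$, the quotient $((\bar\delta-\alpha)^lc)/c$ then differs from $(-\alpha)^l$ by an infinitesimal. So the nonzero real polynomial whose coefficients are the standard parts of the $p_l$ vanishes at infinitely many points $-\alpha_j$. This is a contradiction.
\end{proof}

\section{The Linearized Flow}\label{s:linear}

In this section we show that the symmetry of the Hessian of $\phi$ descends to every level. Let $\hat L$ be the completion of $L$. It is real closed, and $\partial$ extends to it by continuity. We also write $\m$ for $\m\cap L$ and for its closure in $\hat L$.

\begin{definition}
A \emph{module} over $L$ or $\hat L$ is a finite dimensional vector space with an additive operator $\nabla$ satisfying $\nabla(hW)=(\partial h)W+h\nabla W$. It is \emph{symmetric} if the matrix of $\nabla$ in some basis is symmetric modulo $\m$.
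\end{definition}

\begin{lemma}\label{sym}
\begin{enumerate}
\item A symmetric module has a basis in which the matrix is diagonal modulo $\m$.
\item Submodules, quotients and extensions of symmetric modules are symmetric.
\item Let $i<s$. If the matrix of a symmetric module over $\hat L$ in some basis has entries with $w\geq0$, then its residue defines a symmetric module over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of basis $P$ replaces the matrix $A$ by $P^{-1}AP+P^{-1}\partial P$. If $P$ is orthogonal, the second term has entries in $\m$ by Lemma \ref{scales}, so symmetry modulo $\m$ is preserved. The spectral theorem now gives (i), and an orthonormal basis adapted to a submodule gives (ii) for submodules and quotients. For an extension, multiply the basis of the submodule by a scalar so large that the off-diagonal block lies in $\m$. This only adds a scalar matrix to a diagonal block.

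For (iii), take the singular value decomposition of the matrix relating the given basis to a symmetric one. Orthogonal changes of the given basis, and rescalings by elements with $w=0$, do not alter the residue module. So we may assume that the two bases are $(e_j)$ and $(x^{\alpha_j}e_j)$. Their matrices $A$ and $A^*$ satisfy
\[
A^*_{jl}=x^{\alpha_l-\alpha_j}A_{jl}\qquad(j\neq l).
\]
If $\alpha_l>\alpha_j$, then $w(A^*_{jl})>0$, hence $w(A^*_{lj})\geq0$, hence $w(A_{lj})>0$. If $\alpha_l=\alpha_j$, then $A_{jl}-A_{lj}\in\m$. Thus the residue of $A$ is block triangular, with diagonal blocks symmetric modulo $\m$, and (ii) applies.
\end{proof}

On $k\langle x\rangle$, put $D_0=x\,\partial/\partial x$, and let $D_j$, $j\geq1$, be the partial derivatives with respect to the components $y^j$ of $y$. They satisfy
\begin{equation}\label{cont}
w(D_jh)\geq w(h).
\end{equation}
Otherwise we would have $|h|\leq x^c$ and $|D_jh|\geq x^{c'}$, with $c'<c$, on a set \eqref{nbhd}. As $x\to0$, this contradicts the mean value theorem on $[x,2x]$, or on a fixed segment in $U$. By Proposition \ref{dense}, the $D_j$ therefore extend continuously to $\hat L$. Define a square matrix over $\hat L$ by
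\begin{equation}\label{Xi}
\Xi=(\partial v)_v-(D_0v)(\partial x/x)_v-\sum_{j\geq1}(D_jv)(\partial y^j)_v,
\end{equation}
where the subscript denotes the partial derivative in the coordinates $(x,v,y)$.

\begin{lemma}\label{diag}
After replacing $v$ by $Gv$, for a suitable nonsingular matrix $G$ over $k[x^\R]$, the matrix $\Xi$ is diagonal modulo $\m$.
\end{lemma}

\begin{proof}
Let $T_i$ be the module of definable vector fields on $K_i$, with $\nabla=[\partial_i,\cdot]$. We first show that $T_0$ is symmetric. The map $W\mapsto W\Psi$ embeds $T_0$ in $K^N$, and carries $\chi^{-1}[X,\cdot]$ to the operator
\[
u\mapsto u'-\chi^{-1}DX(\Psi)u.
\]
Since $\chi^{-1}d\phi(\Psi)=-g\Psi'$ has entries in $\m$, we have
\[
-\chi^{-1}DX(\Psi)\equiv\chi^{-1}g^{-1}\operatorname{Hess}\phi\pmod\m.
\]
In the basis given by the columns of $g^{-1/2}$, the operator is thus symmetric modulo $\m$. The operators $\chi^{-1}[X,\cdot]$ and $[\partial_0,\cdot]$ both preserve the line $KX$, and they agree on $T_0/KX$. So $T_0$ is symmetric by Lemma \ref{sym}(ii).

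Suppose that $T_{i-1}$ is symmetric. View $\hat T=T_{i-1}\otimes\hat L$ as the space of derivations $L\to\hat L$ obeying the chain rule. Approximating $v$ by tuples in $k[x^\R]$ shows that the $D_j$ obey it. A continuous element of $\hat T$ is determined by its values on $x$ and $y$, so the $D_j$ form a basis of the subspace $T^c$ of continuous elements. This is a submodule, because $\partial$ is continuous, and
\[
[\partial,D_j]=-D_j(\partial x/x)D_0-\sum_{l\geq1}D_j(\partial y^l)D_l.
\]
By \eqref{two} and \eqref{cont}, these coefficients have $w\geq0$. In the residue module we have $\nabla D_0=0$, and the quotient by $D_0$ is $T_i$. Hence $T_i$ is symmetric if $i<s$. By induction, $T_0,\dots,T_{s-1}$ are symmetric.

Finally, $-\Xi$ is the matrix of the symmetric module $\hat T/T^c$ in the basis $\partial/\partial v$. Replacing $v$ by $Gv$ changes this basis by $G^{-1}$. Being diagonal modulo $\m$ is an open condition on $G$, so we conclude by Lemma \ref{sym}(i) and Proposition \ref{dense}.
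\end{proof}

From now on the $v_i$ are chosen as in this lemma.

\section{The Normal Form}\label{s:normal}

We will replace each $v_i$ by $z_i=x_i^{-M_i}(v_i-A_i)$, where $A_i$ is a tuple in $K_i[x_i^\R]$. A \emph{box} is a neighborhood $B$ of $y_0$ given by
\begin{equation}\label{box}
b\in D,\qquad 0<x_s<\varepsilon(b),\qquad 0<x_i<x_{i+1}^{J_i}\ \ (i<s),\qquad |z_i|<x_i^2,
\end{equation}
where $D$ is open, $\varepsilon$ is positive and continuous, $J_i\geq4$, and $|\cdot|$ is the maximum norm.

The \emph{frame} consists of the fields $x_i\,\partial/\partial x_i$, $\partial/\partial z_i$ and $\partial/\partial b$. We write $h=O^\infty(r)$ if $h$ and each of its iterated frame derivatives are $O(r)$ on $B$, with constants that are uniform for $b$ in compact subsets of $D$. We call $h$ \emph{moderate} if $h=O^\infty(|h|)$.

\begin{prop}\label{normal}
There is a box $B$ with the following properties.
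\begin{enumerate}
\item The map $\Psi$ is an injective analytic immersion of $B$ into $\mathcal N\cap\{0<\phi<\eta\}$, carrying $\partial_0$ to a positive multiple of $X$. Also, $\Psi_s(D)\subset Y$.
\item For each $i$ there is a matrix $\Lambda_i(x_i,y_i)$ with
\[
\partial_{i-1}x_i/x_i=-\mu_i+O^\infty(x_i),\qquad
\partial_{i-1}z_i=\Lambda_iz_i+O^\infty(x_i^3).
\]
The other frame components of $\partial_{i-1}$ differ from those of $\partial_i$ by $O^\infty(x_i)$, and $\Psi_{i-1}=\Psi_i+O^\infty(x_i)$.
\item The $\mu_i$ and the entries of the $\Lambda_i$ are moderate. The off-diagonal entries are $O(x_s^c)$ for some $c>0$.
\item There is an infinite $\kappa\in K_s\langle x_s\rangle$, greater on $B$ than $8$ and all $4J_i$, such that $\mu_i\geq\kappa\mu_{i+1}$ on $B$. Each diagonal entry $\lambda$ of $\Lambda_i$ satisfies either $\lambda\geq\mu_i$ on all of $B$, or $\lambda\leq-\kappa\mu_i$ on all of $B$.
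\end{enumerate}
\end{prop}

The proof is given after a lemma which controls derivatives of all orders at once.

\subsection{Series in monomials}
Fix a level, a number $M$, and a tuple $A$ in $k[x^\R]$ with $w(v-A)\geq2M$. By substituting $A+x^Mz$ for $v$, we regard elements of $L$ as functions of a free variable $z$ with $|z|\leq1$.

A \emph{monomial of order $\alpha$} is a function $cx^\alpha z^I$, with $c\in k$ and $I$ a multi-index. It is \emph{small} if $\alpha>0$, or if it is an infinitesimal element of $k$. Let $\cS^P$ be the set of finite sums of products $m_0\,U(m_1,\dots,m_l)$, where $m_0$ is a monomial of order at least $P$, $U$ is a convergent real power series, and $m_1,\dots,m_l$ are small monomials. The union $\cS$ of the $\cS^P$ is a ring.

\begin{lemma}\label{series}
\begin{enumerate}
\item An element of $\cS$ whose values for $|z|\leq1$ all have $w\geq P$ lies in $\cS^P$.
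\item Let $h\in L$ be nonzero. For all large $M$, and all $A$ as above, we have $h=cx^{w(h)}(1+e)$ with $c\in k$ and $e\in\cS^P$ for some $P>0$. If $h\in k\langle x\rangle$, there is no condition on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each $U$ to finite order in its arguments of positive order. This writes an element of $\cS$, modulo $\cS^P$, as a finite sum $\sum_{\alpha<P}p_\alpha(z)x^\alpha$ with $p_\alpha\in k[z]$. A nonzero $p_\alpha$ is nonzero at some real point of the cube, and (i) follows.

For (ii), represent $h$ by a term on a neighborhood of $(x,v,y)$. Take $M$ so large that the following hold on the ball of radius $2x^M$ about $v$. Each subterm either vanishes identically, or differs from its value at $v$ by a relative error at most $x$. The arguments of each restricted analytic function either stay in the unit cube or stay outside it.

We argue by induction on subterms. If a nonzero subterm $t$ lies in $\cS$, then by (i) it has the form $cx^\alpha(1+e)$. Here $e$ is a convergent series in small monomials without constant term, so the inverse and the powers of $t$ lie in $\cS$. If $|t|\leq1$, then $t$ is a real number plus such a series. So a restricted analytic function of such subterms lies in $\cS$.
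\end{proof}

\subsection{Construction of the box}
\begin{proof}[Proof of Proposition \ref{normal}]
We prove the following by descending induction on $i$.

\emph{Let a neighborhood of $y_i$, finitely many elements of $K_i$, and finitely many vector fields on $K_i$ be given. Then the neighborhood contains a box $B_i$, in the variables $b$ and $x_j,z_j$ with $j>i$, on which \textup{(ii)--(iv)} hold at the levels $j>i$, the given elements are moderate, and the given fields have frame components $O^\infty(x_{i+1}^{-C})$ for some $C$.}

Here $x_{s+1}=1$, and the numerical lower bounds on $\kappa$ are postponed. For $i=s$, take an open $D$ on which the data are analytic and the nonzero elements do not vanish. We now pass from $i$ to $i-1$, using Notation \ref{level}.

\emph{Step 1: the linear part.} Put $\zeta=v-A$, and write $\partial\zeta=\Phi(x,\zeta,y)$. By \eqref{cont}, the $w(D_jA)$ are bounded below independently of $M$ and $A$. So there is $C$, independent of $M$ and $A$ for large $M$, such that the first two $\zeta$-derivatives of $\Phi$ and $\nu$ are bounded by $x^{-C}$ for $|\zeta|\leq x^C$. The value $\Phi(x,v-A,y)=\partial(v-A)$ has $w\geq2M$, so $w(\Phi(x,0,y))\geq2M-C$. For $z=x^{-M}\zeta$, Taylor's formula gives
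\[
\partial z=\Lambda z+R,\qquad \Lambda=\Phi_\zeta(x,0,y)+M\nu(x,A,y),\qquad w(R)\geq M-C\ \text{ for }|z|\leq1.
\]
As $A\to v$, the matrix $\Phi_\zeta(x,0,y)$ tends to the matrix $\Xi$ of \eqref{Xi}. So for large $M$ we have $w(\Lambda-\Xi-M\mu)>0$. By Lemma \ref{diag}, the off-diagonal entries of $\Lambda$ lie in $\m$, and so are bounded by a positive power of $x_s$.

Consider a diagonal entry $\Xi_{pp}$. If $-\Xi_{pp}/\mu$ is infinite, then so is $-\Lambda_{pp}/\mu$. Otherwise $\Lambda_{pp}\geq\mu$ for large $M$. Every infinite element of $K$ exceeds an infinite element of $K_s\langle x_s\rangle$: take a negative power of $x_s$ if it is not in $\cO$, and half of its residue if it is. This provides $\kappa$ at the present level. At the end we take the least of the elements $\kappa$ of all levels.

\emph{Step 2: the estimates.} Take $M\geq C+4$ so large that the ball of radius $2x^M$ about $v$ lies in the given neighborhood, and that Lemma \ref{series}(ii) applies to the given elements, to the components of $\partial$ and of the given fields, and to the differences in \eqref{two}, with $h$ running through $y$. Then $R\in\cS^4$, these differences lie in $\cS^2$, and the components of the given fields in the coordinates $(x,z,y)$ lie in $\cS$. The tuple $x^{-M}(v-A)$ in $L$ satisfies $|z|<x^2$.

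Finitely many identities and inequalities are involved so far. They hold for all $|z|\leq1$, with $(x,y)$ in a neighborhood \eqref{nbhd}. Shrink it so that each small monomial $cx^\alpha z^I$ has $|c|x^\alpha$ below half the relevant radius of convergence, each $e$ from Lemma \ref{series} has $|e|\leq1/2$, and each of the finitely many coefficients $c\in k$ has $|c|\leq x^{-1/2}$. If $i<s$, shrink $U$ so that $\varepsilon(y)$ exceeds a power of $x_{i+1}$ on it.

Apply the inductive hypothesis to $U$, to $\mu$ and these coefficients, and to the fields $\partial/\partial y^j$. Define $B_{i-1}$ over $B_i$ by $|z|<x^2$ and $0<x<x_{i+1}^{J_i}$ with $J_i$ large, or $0<x<\varepsilon(b)$ if $i=s$. On $B_{i-1}$, each monomial that occurs is $O^\infty(|c|x^\alpha)$, and each power series in small monomials is $O^\infty(1)$. Hence the given elements and the entries of $\Lambda$ are moderate, $R=O^\infty(x^3)$, and the differences in \eqref{two} are $O^\infty(x^{3/2})$. Expressing the $\partial/\partial y^j$ in the frame costs a factor $O^\infty(x^{-1/2})$ when $J_i$ is large. This gives (ii) and the bound on the given fields, and completes the induction.

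\emph{Step 3: conclusion.} The first assertion of (i) holds on a neighborhood of $y_0$, since $\Psi$ generates $K$. We take $B_0$ inside it. We have $\dist(\Psi_s,Y)\in\m\cap K_s=0$, so $\Psi_s\in Y$. Shrinking $D$ and $\varepsilon$ gives $\Psi_s(D)\subset Y$ and the lower bounds on $\kappa$.
\end{proof}

\section{Center-stable Manifolds}\label{s:stable}

In this section we study the trajectories which remain in the box $B$ of Proposition \ref{normal}.

\begin{definition}
Let $\beta$ be the limit map $\lim b$. Let $\Gamma$ be the set of $\gamma\in Z$ which eventually lie in $\Psi(B)$, and for which $x_s\to0$ and $\beta(\gamma)\in D$. We call $(\Gamma,\beta)$ a \emph{chart at $\uf$}, and write $\Gamma_E=\Gamma\cap\beta^{-1}(E)$.
\end{definition}

The set $\Gamma$ is admissible. It belongs to $\uf$, because the distance from $b$ to the boundary of $D$ is a unit of $\cO$. Replacing $D$ by a smaller open neighborhood of $b$ gives another chart at $\uf$; we call this \emph{shrinking}. The goal of the section is the following.

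\begin{prop}\label{chart}
\begin{enumerate}
\item The set $\Gamma$ is an injectively immersed $C^\infty$ submanifold of $\phi^{-1}(\eta)$, and $\beta:\Gamma\to D$ is a submersion. For every embedded cell $E\subset D$, the set $\Gamma_E$ is a cell.
\item Let $V$ be a tangent vector to $\Gamma$, and let $V(\tau)\in\R^N$ be the induced variation of the point of the trajectory in $\Psi(B)$ at which $x_s=e^{-\tau}$. Then $V(\tau)\to d\rho(V)$ as $\tau\to\infty$.
\item After shrinking, $\Gamma$ lies in any given member of $\uf$, and any given limit map is a definable function of $\beta$ on $\Gamma$.
\end{enumerate}
\end{prop}

\subsection{A boundary value problem}
We use the time $\tau=-\log x_s$ and the variables $\ell_i=\log x_i$, $i<s$. Summing Proposition \ref{normal}(ii) over the levels, the flow of $\partial_0$ is
\begin{equation}\label{system}
\begin{gathered}
\ell_i'=-\nu_i=-\mu_i+\sum_{j\leq i}O^\infty_j(x_j),\qquad b'=\sum_jO^\infty_j(x_j),\\
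z_i'=\Lambda_iz_i+O^\infty_i(x_i^3)+\sum_{j<i}O^\infty_j(x_j).
\end{gathered}
\end{equation}
The index $j$ means that the term depends only on $b$ and on the variables of levels at least $j$. A component of $z_i$ is \emph{stable} or \emph{unstable} according as its diagonal entry $\lambda$ is negative or positive. Let $u$ collect the unstable components, and let $a$ collect the $\ell_i$, the stable components and $b$.

\begin{lemma}\label{linear}
Let $W$ be a Lipschitz vector function on $[\tau_0,T]$ whose components satisfy
\[
|W_p'-\Delta_pW_p|\leq e^{-c\tau}(1+|\Delta_p|)(C_1|W|+C_2),\qquad c>0,
\]
where each $\Delta_p$ is either nonpositive or nonnegative throughout. Suppose that $|W_p(\tau_0)|\leq C_0$ in the first case, and $|W_p(T)|\leq C_0$ in the second. If $\tau_0$ is large in terms of $c$ and $C_1$, then $\sup|W|\leq2C_0+C_2$.
\end{lemma}

\begin{proof}
Apply variation of constants, from $\tau_0$ in the first case and from $T$ in the second. This gives $|W_p|\leq C_0+(1+1/c)e^{-c\tau_0}(C_1\sup|W|+C_2)$.
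\end{proof}

Fix a compact $Q\subset D$, and $r_0>0$ such that the closed $r_0$-neighborhood of $Q$ lies in $D$. For a large $\tau_*$, set
\[
\Omega=B\cap\{\tau>\tau_*,\ \dist(b,Q)+e^{-\tau/2}<r_0\}.
\]

\begin{lemma}\label{graph}
For each $(\tau_0,a)$ in the projection of $\Omega$, there is exactly one $u$ such that the forward orbit of $(\tau_0,a,u)$ remains in $\Omega$ for all $\tau\geq\tau_0$. This $u$, and the limit $\beta$ of $b$ along the orbit, are $C^\infty$ functions of $a$. Both $\beta-b$ and its derivative in $b$ are $O(e^{-c\tau_0})$, for some $c>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: confinement.} On $\Omega$ we have $\mu_i/2\leq\nu_i\leq2\mu_i$. By Proposition \ref{normal}(iv) and \eqref{system}, the functions $x_i/x_{i+1}^{J_i}$ and $\dist(b,Q)+e^{-\tau/2}$ decrease along orbits. Each component $\zeta$ of $z_i/x_i^2$ satisfies
\[
\zeta'=(\lambda+2\nu_i)\zeta+O(e^{-c\tau}).
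\]
So where $|\zeta|\geq1/2$, the function $|\zeta|$ decreases if $\zeta$ is stable, and increases if $\zeta$ is unstable.

To an orbit segment in $\Omega$, defined on $[\tau_0,T]$, assign the \emph{data} $(\tau_0,T,a,\sigma)$. Here $a$ is taken at time $\tau_0$, and $\sigma$ collects the unstable $\zeta$ at time $T$, so that $|\sigma|<1$. Segments with data in a compact set lie in a compact subset of $\Omega$. Indeed, the monotonicity above keeps them away from the upper bounds in \eqref{box}. Lower bounds for the $x_i$ follow by descending induction on $i$, since $\mu_i$ depends only on $y_i$. Thus the map from segments to data is proper.

\emph{Step 2: derivatives.} Fix $r\geq2$ and put $\delta=1/(4r)$. Consider a smooth family of segments with $\tau_0$ and $T$ fixed. For $1\leq m\leq r$, let $d^m$ be a derivative of order $m$ in the parameters, and set
\[
W^m=\bigl(x_i^{m\delta}d^m\ell_i,\ x_i^{2m\delta-2}d^mz_i,\ d^mb\bigr).
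\]
Suppose that the $W^l$ with $1\leq l<m$ are bounded. By the chain rule, $d^m$ of a term $O^\infty_j(h)$ is at most
\[
hx_j^{-m\delta}(C_1|W^m|+C_2).
\]
Here $C_1$ is uniform on $\Omega$, while $C_2$ depends on the bounds for the lower derivatives and vanishes when $m=1$.

Differentiate \eqref{system} and multiply by the weights. The diagonal coefficients $\Delta_p$ are $-m\delta\nu_i$ for $\ell_i$, zero for $b$, and $\lambda+(2-2m\delta)\nu_i$ for $z_i$. The last one has the sign of $\lambda$, and absolute value at least $|\lambda|/2$. The other terms, after division by $C_1|W^m|+C_2$, are bounded as follows.
\begin{itemize}
\item The off-diagonal entries of $\Lambda_i$ and the error terms contribute $O(e^{-c\tau})$, since $x_j\leq x_i^4$ for $j<i$.
\item The term $\mu_i$ contributes $O(\mu_ix_i^{m\delta}x_{i+1}^{-m\delta})=O(\mu_ix_i^{\delta/2})$.
\item A term $d^l\lambda\cdot d^{m-l}z_i$ with $l\geq1$ contributes $O(|\lambda|x_i^{l\delta})$. For $l=m$ this uses $|z_i|<x_i^2$.
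\end{itemize}
So Lemma \ref{linear} applies to $W^m$, once $\tau_*$ is large in terms of $r$. For $m=1$, the unstable components of $W^1(T)$ are $O(e^{-\delta T})(|d\sigma|+|W^1(T)|)$. Writing $W^1_a$ for the components that belong to $a$, we get
\begin{equation}\label{first}
\sup|W^1|=O\bigl(|W^1_a(\tau_0)|+e^{-\delta T}|d\sigma|\bigr).
\end{equation}

\emph{Step 3: passage to the limit.} By \eqref{first}, the map from segments to data is a local diffeomorphism. It is proper, and it is bijective over the data with $T=\tau_0$, to which all data are connected. Hence it is bijective.

Let $u_T(a)$ be the initial value of $u$ on the segment with $\sigma=0$. Integrating \eqref{first} in $\sigma$ shows that every segment with data $(\tau_0,T,a,\sigma)$ has initial value $u_T(a)+O(e^{-\delta T})$. This applies to every orbit which remains in $\Omega$ beyond time $T$. So $u_T(a)$ converges as $T\to\infty$, and its limit is the only possible $u$. By Step 1, the limit orbit does remain in $\Omega$.

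For $\sigma=0$, the unstable components of $W^m(T)$ vanish. By Step 2 and induction on $m$, the $W^m$ with $m\leq r$ are bounded, uniformly in $T$ and locally uniformly in $a$. Thus $u_T$ and $b(T)$ are bounded in $C^r$, and their limits $u$ and $\beta$ are $C^{r-1}$. The estimates for $\beta-b$ follow by integrating $b'$ and using \eqref{first}.

It remains to remove the dependence of $\tau_*$ on $r$. The flow carries the $C^1$ graph of $u$ at time $\tau_0$ onto an open subset of the graph at any later time, and it preserves $\beta$. So the value of $\tau_*$ for $r=2$ serves for every $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chart}(i) and (ii)]
Let $P_\tau$ be the set of values of the $\ell_i$ and of the stable components allowed by \eqref{box} at time $\tau$. It is diffeomorphic to a Euclidean space. For large $\tau$ and a fixed point of $P_\tau$, the map $b\mapsto\beta$ is $C^1$-close to the identity. By the contraction principle it takes each value in $Q$ exactly once.

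So the orbits which remain in $\Omega$ from time $\tau$ on, and have $\beta\in\operatorname{int}Q$, form a manifold $\operatorname{int}Q\times P_\tau$, on which $\beta$ is the first projection. By Proposition \ref{normal}(i) and (ii), their images under $\Psi$ are trajectories converging to $\Psi_s(\beta)\in Y$. The flow is transverse to the slice of time $\tau$, and each of these orbits meets the slice once. So flowing backwards immerses this manifold injectively in $\phi^{-1}(\eta)$.

As $Q$ and $\tau$ increase, each of these manifolds is open in the later ones, and they exhaust $\Gamma$. This defines the manifold structure. Exhausting $E$ by open balls $E_j$, we see that $\Gamma_E$ is an increasing union of open subsets $E_j\times P_{\tau_j}$. By the Brown--Stallings lemma \cite{Mil}, a manifold which is an increasing union of open subsets diffeomorphic to $\R^m$ is diffeomorphic to $\R^m$. This proves (i).

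For (ii), we have $\Psi=\Psi_s(b)+\sum_jO^\infty_j(x_j)$. Since $W^1$ is bounded, the variation of the $j$-th term is $O(x_j^{1-\delta})$, and the variation of $b$ tends to $d\beta(V)$. Finally, $\rho=\Psi_s\circ\beta$ on $\Gamma$.
\end{proof}

\subsection{Shrinking a chart}
\begin{proof}[Proof of Proposition \ref{chart}(iii)]
Say that a condition holds \emph{ultimately} if, after shrinking, it holds eventually along every $\gamma\in\Gamma$. We show by descending induction on $i$ that $y_i(\gamma)$ ultimately lies in any given neighborhood of $y_i$.

This is clear for $y_s=b$, and by \eqref{nbhd} it also holds for $(x_s,b)$. So $\kappa$ ultimately exceeds any given real number. Since $\nu_j\geq\kappa\nu_{j+1}/4$ eventually, it follows that
\begin{equation}\label{ult}
x_j<x_{j+1}^J\quad\text{ultimately, for every }J\text{ and every }j<s.
\end{equation}

Assume the assertion for $y_i$, and use Notation \ref{level}. Then it holds for $(x,y)$, by \eqref{nbhd} and \eqref{ult}, because $\varepsilon(y)$ exceeds a power of $x_{i+1}$ when $i<s$. A given neighborhood of $(x,z,y)$ contains the ball of some radius $x^P$ about $z$. By Proposition \ref{dense}, choose a tuple $\tilde z$ in $k[x^\R]$ with $w(z-\tilde z)$ very large. It suffices to show that ultimately
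\[
|z-\tilde z(x,y)|\leq x^P/2.
\]

Write $\partial(z-\tilde z)=\Phi(x,z,y)$. As in Step 1 of the proof of Proposition \ref{normal}, we have $|\Phi(x,\tilde z,y)|\leq x^{P+2}$ in $k\langle x\rangle$. Also $|\tilde z|<x^2$, and by \eqref{cont} the first frame derivatives of $\tilde z$ are at most $1$. These are conditions on $(x,y)$, so they hold ultimately. By Proposition \ref{normal}(ii), we have $\Phi_z=\Lambda+O(x)$ on the segment from $\tilde z$ to $z$. The levels $j<i$ contribute $O(x_{i-1})$ to $(z-\tilde z)'$. With \eqref{ult}, we obtain ultimately
\[
(z-\tilde z)'=(\Lambda+O(x))(z-\tilde z)+O(x^{P+2}).
\]

Apply Lemma \ref{linear} to $W=(z-\tilde z)/\max(x^{P+1},\epsilon)$, for $\epsilon>0$. The diagonal coefficients are $\lambda+(P+1)\nu_i$ or $\lambda$. Ultimately they have the sign of $\lambda$, since $\kappa$ is as large as we wish. Moreover $W(T)\to0$. Letting $T\to\infty$ and then $\epsilon\to0$, we get $z-\tilde z=O(x^{P+1})$ along each trajectory. This completes the induction.

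Now let $\lim F$ be a limit map, and let $F_0(b)$ be the residue of $F$ in $K_s$. Then $|F-F_0(b)|\leq x_s^c$ in $K$ for some $c>0$, so this holds ultimately. After shrinking, $F_0$ is continuous on $D$, and $\lim F=F_0\circ\beta$ on $\Gamma$. Given a definable set $E$, shrink further so that $F_0(D)$ lies in $E$ or in its complement. If $\{\lim F\in E\}$ belongs to $\uf$, then it meets $\Gamma$, and so it contains $\Gamma$.
\end{proof}

\section{The Total Spine}\label{s:spine}

\subsection{From charts to a partition}
By compactness, finitely many charts cover $Z$. The next proof makes the pieces disjoint.

\begin{thm}\label{partition}
Let $\vartheta$ be a limit map. Every admissible set is a finite disjoint union of cells of the form $\Gamma_E$, with $\Gamma$ a chart. On each of them, $\vartheta$ is a submersion onto a definable analytic cell, and the preimage of every embedded cell of the image is a cell.
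\end{thm}

\begin{proof}
We use only charts on which $\vartheta=F\circ\beta$ for a definable $F$. By Proposition \ref{chart}(iii), there is one at each ultrafilter. Call a set \emph{basic} if it equals $\Gamma_E$ for such a chart and a definable $E\subset D$.

The theorem holds for basic sets. Indeed, partition $E$ into analytic cells on which $F$ is analytic. Then take an analytic cell decomposition of each graph of $F$, with the coordinates of the target first. This partitions $E$ into embedded cells, on each of which $F$ is a trivial bundle over an analytic cell with Euclidean fibers. Now apply Proposition \ref{chart}(i).

Call an admissible set \emph{tame} if each of its admissible subsets is a finite disjoint union of basic sets. The tame sets form an ideal, and we must show that $Z$ is tame. Call an ultrafilter \emph{bad} if it contains no tame set. The bad ultrafilters form a closed subset of the compact space of all ultrafilters. Any family of non-tame sets which is closed under finite intersections is contained in a bad ultrafilter.

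Suppose that bad ultrafilters exist. Among the charts at bad ultrafilters, consider those of least dimension $m$. Among these choose $(\Gamma,\beta)$ for which $q=\dim D$ is largest. We show that $\Gamma$ is tame, which is a contradiction. The \emph{type} of an ultrafilter is the family of definable $E\subset\R^q$ such that $\beta^{-1}(E)$ belongs to it.

\emph{Claim.} Only finitely many bad ultrafilters of a given type contain $\Gamma$.

Let $\uf'$ be one of them, with a chart $(\Gamma',\beta')$ over $D'\ni b'$. After shrinking, $\Gamma'\subset\Gamma$ and $\beta=G\circ\beta'$ on $\Gamma'$, with $G$ definable. Comparing Hausdorff dimensions gives $\dim\Gamma'\leq m$. So $\dim\Gamma'=m$, and $\dim D'\leq q$. If $G(b')$ lay in a definable set $E$ of dimension less than $q$, then after shrinking we would have $\Gamma'\subset\Gamma_E$, which has dimension less than $m$. Hence $G(b')$ is generic in $\R^q$. It follows that $\dim D'=q$, and that $G$ is injective after shrinking.

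Thus $\Gamma'_{E}=\Gamma'\cap\beta^{-1}(G(E))$ for every $E\subset D'$. An ultrafilter of the same type as $\uf'$ which contains $\Gamma'$ therefore contains all the shrinkings of $\Gamma'$. By Proposition \ref{chart}(iii), it equals $\uf'$. So the ultrafilters in the claim form a compact discrete set, and the claim follows.

Let $A\subset\Gamma$ be admissible, and let $\mathfrak p$ be an ultrafilter on the definable subsets of $\R^q$. At the finitely many bad ultrafilters of type $\mathfrak p$ containing $\Gamma$, choose pairwise disjoint charts $\Gamma^1,\dots,\Gamma^l\subset\Gamma$. Shrink them so that each is contained in $A$ or disjoint from $A$, and so that on each, $\beta$ is a definable function of its own limit map. There is $E\in\mathfrak p$ for which
\[
\Gamma_E\setminus(\Gamma^1\cup\dots\cup\Gamma^l)
\]
is tame, since otherwise these sets would lie in a further bad ultrafilter of type $\mathfrak p$. For every definable $E'\subset E$, the sets $\Gamma^j\cap\beta^{-1}(E')$ are basic, so $A\cap\beta^{-1}(E')$ is a finite disjoint union of basic sets.

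As $\mathfrak p$ varies, finitely many of the sets $E$ cover $\R^q$. Refining them to a partition, we write $A$ as a finite disjoint union of basic sets. Hence $\Gamma$ is tame.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{partition} to $Z$, with $\vartheta=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\phi=|f|^2$, $Y=\{0\}$, and the level $\eta^2$. Off $F_0$, the field $X$ is a positive multiple of $\xi$. The flow identifies $S\setminus\{0\}$ with $Z\times(0,\eta)$, the second coordinate being $|f|$. Each cell $\Sigma\subset Z$ of Theorem \ref{partition} gives a cell $\Sigma\times(0,\eta)$, and the first assertion follows.

Let $g$ be Hermitian. By the Cauchy--Riemann equations, $\nabla\arg f=J\nabla\log|f|$, where $J$ is the complex structure. So $\arg f$ is constant on trajectories. Apply Theorem \ref{partition} with $\vartheta=f/|f|$. The images of the cells are points and open arcs. Let $\Theta$ consist of these points and of the endpoints of these arcs. Cutting each cell into the preimages of the points of $\Theta$ and of the complementary arcs gives (i). The intersection of $\Sigma\times(0,\eta)$ with $F_t$ is the image under the flow of a fiber of $\vartheta|_\Sigma$, which gives (ii).

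Finally, let $g$ be K\"ahler, with form $\omega$. The restriction of $\omega$ to a hypersurface $\{\arg f=\theta\}$ is closed. It has $X$ in its kernel, because $JX$ is normal to the hypersurface. So it is unchanged when points slide along their trajectories. For vectors $V_1,V_2$ tangent to a fiber of $\vartheta|_\Sigma$, this gives
\[
\omega(V_1,V_2)=\omega(V_1(\tau),V_2(\tau)).
\]
By Proposition \ref{chart}(ii), the right hand side tends to $0$, since $\rho$ is constant. Thus the fiber is isotropic, and so is its image in $F_t$. As $F_t$ is symplectic of real dimension $2n-2$, this proves (iii).
\end{proof}

\section{Example}\label{s:example}

Incomparable scales occur already for the cusp $f(u,v)=u^2/2+v^3/3$ with the standard metric. On $\{\arg f=0\}$, the field $\xi$ is a positive multiple of $-\nabla\operatorname{Re}f$, whose flow is
\[
\dot u=-\bar u,\qquad \dot v=-\bar v^2.
\]
A trajectory converges to the origin if and only if $u$ is real and $v^3\geq0$. So for $t>0$, the spine $S_t$ is the complete bipartite graph on two and three vertices.

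On the edge $u,v>0$, we have eventually $u<v^J$ for every $J$. By polynomial boundedness, all the trajectories of this edge determine the same ultrafilter. For it,
\[
s=2,\qquad x_1=u,\qquad x_2=v,\qquad \mu_1=1/v,
\]
and there are no coordinates $z_i$ or $b$. The box is $\{0<v<\varepsilon,\ 0<u<v^J\}$, and the chart is the whole open edge.

\end{document}
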